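\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}

\title{Recognizing Proper Bitolerance Graphs by Untwisting Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A proper bitolerance graph (equivalently, a unit or point-core bitolerance
graph) is represented by intervals with one marked point each, two vertices
being adjacent when the interval of at least one contains the point of the other.
The corresponding partial orders are the split interval orders.
These classes have been studied since the 1990s, but the complexity of
recognizing them has remained open. We recognize both in $O(n^3)$ time, and
we construct a representation in polynomial time.
The method extends the scheme that Takaoka used for simple-triangle graphs:
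solve a 2SAT relaxation, and repair its solution by swaps.
Our main structural result is that a partial order is a split interval order
exactly when some tournament on its elements, transitive or not,
avoids three small configurations.
\end{abstract}

\section{Introduction}
Give each element $v$ of a finite set a closed interval $[l(v),r(v)]$ and
a point $c(v)$ in that interval. Join two elements by an edge when the interval
of at least one of them contains the point of the other.
The graphs obtained in this way are the \emph{point-core bitolerance graphs}.
They coincide with the \emph{proper bitolerance graphs} and with the
\emph{unit bitolerance graphs}~\cite{BI98,GT04,Langley93}, and they are the
underlying graphs of interval catch digraphs~\cite{Maehara84}.
The class contains all interval graphs and all proper tolerance graphs,
and it is contained in the class of trapezoid graphs.
See~\cite{GT04} for this hierarchy and~\cite{BSZ26} for recent additions to it.

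Recognition problems in this part of the hierarchy go both ways.
Trapezoid graphs~\cite{MS94} and simple-triangle graphs~\cite{Mertzios15}
are recognizable in polynomial time, whereas the problem is NP-complete for
tolerance graphs, bounded tolerance graphs~\cite{MSZ11}, and
triangle graphs~\cite{Mertzios12}.
For proper bitolerance graphs and their orders, earlier work gives equivalent
models~\cite{BI98,Langley93}, results on dimension and minimal forbidden
suborders~\cite{FT99}, and comparability invariance~\cite{BILT01}.
To our knowledge, neither a polynomial-time recognition algorithm nor
a hardness result has been found.

We settle this problem. Our starting point is Takaoka's algorithm for
restricted 2-chain subgraph cover~\cite{Takaoka17}.
It writes only some of the necessary conditions as an instance of
2-satisfiability (2SAT), removes the remaining obstructions by swaps, and
handles the edges that are in no conflict at the end.
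We show that the same plan works for proper bitolerance graphs,
although a swap now has to be propagated through many layers of the order.

\subsection{Split Interval Orders}
Throughout, $P=(V,\prec)$ is a strict partial order with $n$ elements and
$m$ comparable pairs. We write $\up a=\{z\mid a\prec z\}$ and
$\dn a=\{z\mid z\prec a\}$, and $\up Y=\bigcup_{y\in Y}\up y$ for $Y\subseteq V$.
The order $P$ is a \emph{split interval order}~\cite{FT99} if there are reals
$l(v)\le c(v)\le r(v)$, $v\in V$, such that
\[
a\prec b \iff r(a)<c(b)\ \text{ and }\ c(a)<l(b).
\]
The graphs defined above are the incomparability graphs of these orders.

For comparison, a \emph{bounded bitolerance representation} gives each $v$
an interval $[L(v),R(v)]$ and points $p(v)\in(L(v),R(v)]$ and
$q(v)\in[L(v),R(v))$, so that $a\prec b$ exactly when $R(a)<p(b)$ and $q(a)<L(b)$.
It is \emph{proper} if no interval properly contains another, and
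\emph{unit} if all intervals have the same length.
We use two known results.

\begin{theorem}[\cite{BI98,Langley93}; see also \cite{GT04}]\label{thm:models}
Split interval orders, proper bitolerance orders, and unit bitolerance orders
form the same class.
\end{theorem}

\begin{theorem}[\cite{BILT01}]\label{thm:inv}
If two orders have the same comparability graph and one is a unit bitolerance
order, then so is the other.
\end{theorem}

To test a graph, it is therefore enough to test any one transitive orientation of
its complement, and to reject if there is none.
For a graph with $n$ vertices and $\bar m$ non-edges, this reduction takes
$O(n^2+n\bar m)$ time~\cite{Golumbic80}.

\subsection{Feasible Tournaments}
We are left with the following problem.
\begin{center}
\fbox{\parbox{0.93\linewidth}{
{\sc Split Interval Order Recognition}\\[.8ex]
\begin{tabular}{rl}
\emph{Instance:} & A partial order $P=(V,\prec)$.\\
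\emph{Question:} & Is $P$ a split interval order?
\end{tabular}}}
\end{center}

\begin{theorem}\label{thm:main}
Split interval orders can be recognized in $O(n^2+nm)$ time, and
proper (equivalently, unit) bitolerance graphs in $O(n^2+n\bar m)$ time.
For a positive instance, a representation $(l,c,r)$ can be constructed
in polynomial time.
\end{theorem}

Let $T$ be a tournament on $V$. We write $a\to b$ for its arcs, and
$X\to Y$ if $x\to y$ for all $x\in X$ and $y\in Y$.
The intended meaning of $a\to b$ is $c(a)<c(b)$.
We call $T$ \emph{feasible} if it contains none of the following
\emph{forbidden configurations}:
\begin{itemize}
\item[$(A)$] $a\prec b$ and $b\to a$;
\item[$(B)$] $a\prec b$ and $b\to z\to a$;
\item[$(C)$] $a\prec a'$, $b\prec b'$, $a\not\prec b'$, $a\to b$, and $a'\to b'$.
\end{itemize}

\begin{lemma}\label{lem:order}
$P$ is a split interval order if and only if it has a transitive feasible
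tournament. Such a tournament yields a representation in $O(n^2)$ time.
\end{lemma}
\begin{proof}
Take a representation. After enlarging all intervals slightly, we may perturb
the points $c(v)$ to be distinct. Order $V$ by these points.
This is a linear extension of $P$, so $(A)$ and $(B)$ do not occur.
In $(C)$ we would have $r(a)<c(a')<c(b')$ and $c(a)<c(b)<l(b')$, and thus $a\prec b'$.

Conversely, let $c(v)\in\{1,\dots,n\}$ be the position of $v$ in a transitive
feasible tournament. Put $r(v)=\min c(\up v)-1$ and $l(v)=\max c(\dn v)+1$,
with $r(v)=n$ if $\up v=\emptyset$ and $l(v)=1$ if $\dn v=\emptyset$.
Then $l(v)\le c(v)\le r(v)$ since $(A)$ does not occur, and $a\prec b$ implies
both required inequalities.
Suppose $r(a)<c(b')$ and $c(a)<l(b')$. There are $a'\succ a$ and $b\prec b'$
with $c(a')\le c(b')$ and $c(a)\le c(b)$. If either is an equality, then $a\prec b'$.
Otherwise $a\prec b'$ because $(C)$ does not occur.
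\qed
\end{proof}

Each forbidden configuration involves at most two arcs, so feasibility is
a 2SAT condition. Transitivity involves three arcs.
We prove that it can be dropped.

\begin{theorem}\label{thm:char}
$P$ is a split interval order if and only if it has a feasible tournament.
\end{theorem}

A triple $(a,b,c)$ is \emph{linked to} $(a',b',c')$ if $a\prec a'$,
$b\prec b'$, and $c\prec c'$, while the other six relations from the first triple
to the second fail. We then say that the first triple is \emph{linked upward}
and the second is \emph{linked downward}.
A tournament is \emph{untwisted} if none of its cyclic triangles is linked
in either direction. The algorithm has three steps.
\begin{description}
\item[Step 1:] Find a feasible tournament by 2SAT, and reject if there is none.
\item[Step 2:] Make the tournament untwisted by swapping the directions of
suitable sets of arcs.
\item[Step 3:] Make it transitive by adding the elements one at a time to
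a linearly ordered set.
\end{description}
Sections~\ref{sec:orient}, \ref{sec:swap}, and~\ref{sec:add} treat these steps in turn.
Steps~2 and~3 preserve feasibility and never fail, so Step~1 alone decides the problem.

\subsection{Related Work}
Let $H$ be the bipartite graph that has a \emph{tail} copy and a \emph{head}
copy of $V$, with an edge $aa'$ between tail $a$ and head $a'$ whenever $a\prec a'$.
Trapezoid orders are those for which the bipartite complement of $H$ is covered
by two chain graphs (see~\cite{MS94}). For the orders of simple-triangle graphs,
one of the two chain graphs must avoid prescribed
edges~\cite{Mertzios15,Takaoka17}. A split interval representation also gives such
a cover, by the pairs with $r(a)\ge c(b)$ and the pairs with $l(b)\le c(a)$.
Here the restriction is that one linear order must nest the heads of the first
chain graph and the tails of the second.
This couples the two sides of $H$, which is why the local swap of~\cite{Takaoka17}
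has to be extended. We borrow the plan of that paper, which builds on
the conflict graph approach (see~\cite{RS95}), but use none of its lemmas.

Several other ingredients have precedents.
Lemma~\ref{lem:order} is an elementary analogue of Maehara's ordering
characterization of interval catch digraphs~\cite{Maehara84}.
Takaoka~\cite{Takaoka21} removed cyclic triangles from a 2SAT tournament to
recognize adjusted interval digraphs.
Forbidding $(C)$ resembles the definition of a min ordering of a digraph,
with the order on the heads reversed. Simultaneous walks, as in our Step~2,
are central to the study of min and Min-Max orderings~\cite{HR12,HRR}.
Our junctions are related to the bimodules of~\cite{FHMV04}.
Transitivity can also be dropped from the 2SAT formulation of level
planarity~\cite{BRS22,FPSS13,Randerath01}, and that analogy guided the use of
level graphs below.

\section{Algorithm}

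\subsection{Orienting Pairs}\label{sec:orient}
For distinct $a,b\in V$, let the literal $x_{ab}$ stand for $a\to b$, with
$x_{ba}=\overline{x_{ab}}$. For each ordered pair with $a\not\prec b'$,
take one more variable $y_{ab'}$. It chooses the chain graph that covers this pair,
like the two edge colors in~\cite{Takaoka17}. The formula $\phi$ has the clauses
\begin{itemize}
\item $(x_{ab})$, for $a\prec b$;
\item $(x_{zb}\vee x_{az})$, for $a\prec b$ and $z\notin\{a,b\}$;
\item $(\overline{y_{ab'}}\vee x_{b'a'})$, for $a\not\prec b'$ and $a'\in\up a$;
\item $(y_{ab'}\vee x_{ba})$, for $a\not\prec b'$ and $b\in\dn b'$.
\end{itemize}
The first two kinds exclude $(A)$ and $(B)$.
A value for $y_{ab'}$ exists exactly when $b'\to\up a$ or $\dn b'\to a$,
that is, when no configuration $(C)$ uses this pair $(a,b')$.
The formula has size $O(n^2+nm)$, and 2SAT is solvable in linear time~\cite{APT79}.

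\begin{lemma}\label{lem:step1}
In $O(n^2+nm)$ time, one can find a feasible tournament or decide that none exists.
\end{lemma}

\subsection{Swapping Arcs}\label{sec:swap}
Let $T$ be feasible. By $(A)$ and $(B)$, every cyclic triangle is an antichain.
We often use the absence of $(C)$ in the form
\begin{equation}\label{eq:C}
a\to b\quad\Longrightarrow\quad(\up b\setminus\up a)\to\up a .
\end{equation}
Reversing both $\prec$ and all arcs preserves feasibility.
Hence each statement below has a \emph{dual}, in which up and down are exchanged.

An arc $a\to b$ is \emph{held from above} by $(a',b')$ if
$a\prec a'$, $b\prec b'$, $b\not\prec a'$, and $b'\to a'$.
It is \emph{held from below} by $(a',b')$ if
$a'\prec a$, $b'\prec b$, $b'\not\prec a$, and $b'\to a'$.
In both cases $b'\to a'$ is the \emph{holding arc}.
If reversing a set of arcs creates a configuration $(C)$ in which just one arc
was reversed, then that arc was held, and the other was its holding arc.

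If a cyclic triangle $a\to b\to c\to a$ is linked to $(a',b',c')$, then
\eqref{eq:C} gives $b'\to a'\to c'\to b'$.
Thus the upper triple is cyclic as well, and each arc of the lower one is held
from above by the corresponding pair. Dually, if the upper triple is cyclic,
then so is the lower one.

\subsubsection{Junctions.}
We first describe the neighborhood of a cyclic triangle.

\begin{lemma}\label{lem:tri}
Let $a\to b\to c\to a$, and let $a\to b$ be held from above by $(a',b')$.
Then $a',b'\notin\up c$ and $\up b\cap\up c\subseteq\up a$.
Moreover, either $\up c\subseteq\up a\cap\up b$, or
$(a,b,c)$ is linked to $(a',b',c')$ for some $c'$.
\end{lemma}
\begin{proof}
By \eqref{eq:C},
\[
\text{(a) }(\up b\setminus\up a)\to\up a,\qquad
\text{(b) }(\up c\setminus\up b)\to\up b,\qquad
\text{(c) }(\up a\setminus\up c)\to\up c .
\]
Since $b'\to a'$ and $a'\notin\up b$, (b) gives $a'\notin\up c$.
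Then $a'\to\up c$ by (c), so $b'\notin\up c$.
An element $z$ of $(\up b\cap\up c)\setminus\up a$ would satisfy $z\to a'$ by (a),
contrary to $a'\to\up c$. Hence $\up b\cap\up c\subseteq\up a$.

If $\up c\subseteq\up b$, the first alternative follows.
Otherwise take $c'\in\up c\setminus\up b$. We have $c'\to b'$ by (b).
This gives $b'\notin\up a$ by (c), and then $c'\notin\up a$ by (a).
So the triples are linked.
\qed
\end{proof}

For $J=(U,D)$ with $U,D\subseteq V$, let $H_J$ be obtained from $H$ by deleting
the heads in $U$ and the tails in $D$.
A \emph{strand} of $J$ is a component of $H_J$ that has an edge, in which
every tail $z$ satisfies $U\subseteq\up z$ and every head $z$ satisfies
$D\subseteq\dn z$.
We call $J$ a \emph{junction} if it has at least two strands and
$d\prec u$ for all $d\in D$ and $u\in U$.
By the tails and heads \emph{of $J$} we mean those of its strands.
These notions do not depend on $T$.

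If $aa'$ and $bb'$ are edges in different strands of $J$, then
\begin{equation}\label{eq:J}
a\not\prec b',\qquad b\not\prec a',\qquad U=\up a\cap\up b,\qquad D=\dn a'\cap\dn b'.
\end{equation}
So the two edges determine $J$. In particular, there are at most $m^2$ junctions,
and they can be listed in polynomial time.
By \eqref{eq:C}, we also have $a\to b$ if and only if $b'\to a'$.
As strands are connected, all arcs between the tails of two strands $s,t$ have
the same direction, and all arcs between their heads have the opposite direction.
We write $s\to t$ if the arcs lead from the tails of $s$ to the tails of $t$.
The junction is \emph{twisted} if this tournament on its strands is not transitive.
Any three edges chosen from a cyclic triangle of strands, one from each,
link two cyclic triangles of $T$. The next lemma includes the converse.

\begin{lemma}\label{lem:junc}
Let $a\to b\to c\to a$, and let $(a,b,c)$ be linked to $(a',b',c')$.
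\begin{enumerate}
\item[(i)] The edges $aa',bb',cc'$ lie in three different strands of a junction $J=(U,D)$.
\item[(ii)] $D\to\{a,b,c\}\to\{a',b',c'\}\to U$.
\item[(iii)] $\up a',\up b',\up c'\subseteq U$ and $\dn a,\dn b,\dn c\subseteq D$.
\item[(iv)] If $p\to q$ is an arc of either triangle, then no $z$ satisfies
$p\prec z\to q$ or $p\to z\prec q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:tri} to all three arcs. It shows that the pairwise
intersections of $\up a,\up b,\up c$ are one set $U$.
Dually, those of $\dn a',\dn b',\dn c'$ are one set $D$.
We may replace $a'$ by any element of $\up a\setminus U$, or $a$ by any element
of $\dn a'\setminus D$. The triples remain linked and cyclic, and
$U=\up b\cap\up c$ and $D=\dn b'\cap\dn c'$ do not change.
Repeated replacements reach every edge in the component of $H_J$ containing $aa'$.
This component is therefore a strand, and it contains neither $bb'$ nor $cc'$.
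The other two edges are symmetric.

From $c\to a$ and \eqref{eq:C} we get $a'\to U$, and dually $D\to a$.
For $d\in D$ and $u\in U$, we now have $d\prec a'$, $a\prec u$, $d\to a$, and
$a'\to u$. Hence $d\prec u$, which completes (i).
Further, $a\to a'$ by $(A)$, while $a\to b\prec b'$ and $a\prec a'\to c'$ give
$a\to b'$ and $a\to c'$ by $(B)$. Cyclic symmetry gives (ii).

Suppose $z\in\up a'\setminus U$. Replace the head $a'$ by $z$, and then replace
the tail $a$ by $a'\in\dn z\setminus D$. This gives $a'\to b$, contrary to (ii).
Symmetry and duality give (iii).

For (iv), by duality it suffices to exclude $p\prec z\to q$ for both triangles.
Suppose $a\prec z$. Either $z\in U$, or $z$ can replace $a'$.
In both cases $b\to z$, which settles the lower triangle.
Write the upper triangle as $p\to q\to w\to p$, and suppose $p\prec z\to q$.
Then $w\to z$, so $z\to q\to w\to z$ is cyclic.
The arc $q\to w$ is held from below, and $p\in\dn z\setminus\dn q$.
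By the dual of Lemma~\ref{lem:tri}, the triple $(z,q,w)$ is linked downward,
and by replacement we may take $p$ as the element below $z$.
Now (ii) gives $p\to w$, a contradiction.
\qed
\end{proof}

In this situation the triangles are linked \emph{through} $J$.
Thus $T$ is untwisted if and only if no junction is twisted.

\begin{lemma}\label{lem:mono}
Suppose a cyclic triangle is linked downward through $J=(U,D)$ and upward through
$J'=(U',D')$. Then $D'$ contains $D$ and all tails of $J$, and
$U$ contains $U'$ and all heads of $J'$. In particular, $|D|<|D'|$.
\end{lemma}
\begin{proof}
Let the triangle be linked to $(a',b',c')$. By Lemma~\ref{lem:junc}(iii),
$a',b'\in U$. Every element of $D$ and every tail of $J$ thus lies in
$\dn a'\cap\dn b'=D'$. The second assertion is dual.
\qed
\end{proof}

A \emph{triad} consists of three disjoint nonempty sets that can be named $A,B,C$
so that $A\to B\to C\to A$. It is linked upward (or downward) through $J$
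if some triple in $A\times B\times C$ is.

\begin{lemma}\label{lem:triad}
Let $A,B,C$ form a triad.
\begin{enumerate}
\item[(i)] Suppose it is linked upward through $J=(U,D)$.
Then each of its elements $z$ is a tail of $J$ or satisfies $\up z\subseteq U$;
in particular, $z\notin D$.
If $y,z$ are in different sets of the triad, then $\up y\cap\up z\subseteq U$.
If also $y\to z$ is held from above by $(y',z')$, then $yy'$ and $zz'$ are edges
of different strands of $J$.
\item[(ii)] Suppose it is not linked upward. If an arc between $a\in A$ and $b\in B$
is held from above, then $\up C\subsetneq\up a$ and $\up C\subsetneq\up b$.
Consequently, at most one of the three pairs of sets is joined by an arc held from above.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $A\to B\to C\to A$.

(i) Let $(a,b,c)$ be linked to $(a',b',c')$ through $J$, and let $y\in A$.
Apply Lemma~\ref{lem:tri} to the arc $b\to c$ of the triangle $(b,c,y)$.
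Either $\up y\subseteq U$, or $(y,b,c)$ is linked to a triple ending in $b',c'$.
In the latter case the junction is $J$ by \eqref{eq:J}, so $y$ is a tail of $J$
outside the strands of $b$ and $c$. The sets $B$ and $C$ are symmetric.
Elements of $D$ are not tails of $J$ and have successors outside $U$,
so the triad avoids $D$.

Let $y\in A$ and $z\in B$. If both are tails of $J$, their strands differ,
because $c\to y$ and $z\to c$. Thus $\up y\cap\up z\subseteq U$ in all cases.
If $y\to z$ is held by $(y',z')$, then Lemma~\ref{lem:tri} gives
$y',z'\notin\up c\supseteq U$. So $y,z$ are tails of $J$, and $yy',zz'$ lie in their strands.

(ii) Let the arc be held by $(a',b')$. For every $c\in C$, Lemma~\ref{lem:tri} gives
$\up c\subseteq\up a\cap\up b$ and $a',b'\notin\up c$.
This proves the inclusions. They make $\up C$ the unique smallest of
$\up A,\up B,\up C$, which proves the last assertion.
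\qed
\end{proof}

\subsubsection{Towers.}
Swapping two strands reverses the arcs between their heads, and these heads may be
tails of another junction. The following graph records how a swap spreads.

A \emph{tower} is a sequence $\sigma=(J_1,\dots,J_h)$ of junctions
$J_i=(U_i,D_i)$ with $|D_1|<\dots<|D_h|$. Its graph $\Gamma(\sigma)$ has
the strands of $J_i$ as the nodes of \emph{level} $i$.
A node of level $i$ is adjacent to a node of level $i+1$ if some element of $V$
is a head of the former and a tail of the latter.
For a component $G$, let $X(G)$ be the set of tails of its nodes of level $1$,
and $Y(G)$ the set of heads of its nodes of level $h$.

A \emph{joint walk} moves a tuple of nodes of a common level. In each step,
every node of the tuple moves along an edge, and all move to the same level.
When the nodes are distinct before and after a step,
\begin{equation}\label{eq:step}
\text{the step reverses the direction between every two of them.}
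\end{equation}
Indeed, the heads of two strands are ordered oppositely to their tails.
We need the classical mountain climbing lemma (see~\cite{GPY89}).

\begin{lemma}\label{lem:climb}
Let $i<j$. Given two or three walks from level $i$ to level $j$ that stay within
levels $i,\dots,j$, there is a joint walk from their first nodes to their last nodes
in which each coordinate moves back and forth along its own walk.
\end{lemma}
\begin{proof}
See the Appendix.
\qed
\end{proof}

The lemma holds in any graph whose edges join consecutive levels, and each coordinate
necessarily visits every node of its walk. We mostly use the following consequence.
Take two or three connected subgraphs within levels $i,\dots,j$, each meeting both
level $i$ and level $j$. Then all tuples of level $i$ or level $j$, with one node
from each subgraph, are connected by joint walks in these subgraphs.
For $i=j$ this is trivial, as the subgraphs are single nodes.

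We next define a relation that compares how far strands extend upward.
Let $G,G'$ be components of $\Gamma(\sigma)$ that reach the top level.
We write $G\rhd_\sigma G'$ if one of the following holds.
\begin{description}
\item[(R1)] Some $a\in Y(G)$ satisfies $\up Y(G')\subsetneq\up a$.
\item[(R2)] There is a junction $J=(U,D)$ with these properties:
appending it gives a tower $\sigma J$;
every $z\in Y(G)\cup Y(G')$ is a tail of $J$ or satisfies $\up z\subseteq U$;
both $Y(G)$ and $Y(G')$ contain tails of $J$; and
$\hat G\rhd_{\sigma J}\hat G'$, where $\hat G,\hat G'$ are the components of
$\Gamma(\sigma J)$ containing $G,G'$.
\end{description}
The recursion ends because towers have length at most $n+1$.
For $\sigma=(J_1)$, it defines a relation $\rhd$ on the strands of $J_1$.
This relation depends only on $P$, so it is unaffected by swaps.
To show that it is acyclic, we compare two junctions.

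\begin{lemma}\label{lem:nest}
Let $J=(U,D)$ and $J'=(U',D')$ be different junctions with
$(|D|,|U|)\le(|D'|,|U'|)$ lexicographically.
Let $a,c$ be tails of different strands of $J'$.
If $c\in D$, then $a\in D$.
If $c$ is a tail of a strand $s$ of $J$, then $a\in D$ or $a$ is a tail of $s$.
\end{lemma}
\begin{proof}
Let $aa'$ be an edge in the strand of $J'$ containing $a$, so that $c\not\prec a'$.
Assume $a\notin D$.

Suppose $c\in D$. Then $\up c$ contains $U$ and all heads of $J$.
If $a$ were below a head of $J$, it would be a tail of $J$, and
$\up a\subseteq\up c$ would follow. So the heads of $J$ lie in $\up c\setminus U'$,
and they are therefore heads of $J'$. By \eqref{eq:J}, $D'\subseteq D$.
But $c\in D\setminus D'$, contrary to $|D|\le|D'|$.

Suppose $cc'$ is an edge of $s$, and $a$ is not a tail of $s$.
Then $a\not\prec c'$, so $c'\notin U'$, and $cc'$ is an edge of a strand of $J'$.
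Also $a'\notin U$, since $c\not\prec a'$.
Thus $aa'$ and $cc'$ lie in different components of $H_J$. It follows that
$U'=\up a\cap\up c\subseteq U$ and $D'=\dn a'\cap\dn c'\subseteq D$.
The assumption on the sizes gives $J'=J$, a contradiction.
\qed
\end{proof}

\begin{lemma}\label{lem:acyclic}
For every tower $\sigma$, the relation $\rhd_\sigma$ has no loops or cycles,
and it can be computed in polynomial time.
\end{lemma}
\begin{proof}
We use downward induction on the length of $\sigma$.
Suppose there is a cycle, possibly a loop.
A step of type (R1) strictly decreases $\up Y$, so some step has type (R2).
Fix a junction for each such step, and let $J=(U,D)$ be one of them with
lexicographically least $(|D|,|U|)$.
Every step $G\rhd_\sigma G'$ that does not use $J$ has the following property.
\begin{quote}
$(*)$ If $Y(G')$ meets $D$, then so does $Y(G)$.
If $Y(G')$ contains a tail of a strand $s$ of $J$, then $Y(G)$ meets $D$ or
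contains a tail of $s$.
\end{quote}
To see this, let $c\in Y(G')$ be the element in question.
If some $a\in Y(G)$ has $\up c\subseteq\up a$, then $a$ is below every head of $J$
that is above $c$, and $(*)$ follows.
Otherwise the step has type (R2), with a junction $J'\ne J$, and $c$ is a tail of $J'$.
Take a tail $a\in Y(G)$ of $J'$. Its strand differs from that of $c$,
since $\rhd_{\sigma J'}$ has no loops. Now $(*)$ follows from Lemma~\ref{lem:nest}.

At a step that uses $J$, both sets $Y$ avoid $D$ and contain tails of $J$.
If any set $Y$ on the cycle met $D$, then $(*)$ would carry this property backward
to such a step. So none meets $D$.
Going backward again, $(*)$ shows that at every step not using $J$, the two sets
contain tails of a common strand of $J$. The two components of such a step
therefore merge in $\Gamma(\sigma J)$.
The steps that use $J$ now form a nonempty closed walk of $\rhd_{\sigma J}$,
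contrary to the induction hypothesis.

For the computation, note that $\hat G\ne\hat G'$ in (R2).
Hence $U=\up Y(G)\cap\up Y(G')$, and $D=\dn a'\cap\dn c'$ for any
$a'\in\up Y(G)\setminus U$ and $c'\in\up Y(G')\setminus U$.
There is only one candidate for $J$, so the recursion does not branch.
\qed
\end{proof}

We now build the tower that belongs to a cyclic triangle of strands.

\begin{lemma}\label{lem:tower}
Let strands $s_1,s_2,s_3$ of $J_1$ form a cyclic triangle.
In polynomial time one can find a tower $\sigma=(J_1,\dots,J_h)$ with the
following properties.
\begin{enumerate}
\item[(i)] The nodes $s_1,s_2,s_3$ lie in different components $G_1,G_2,G_3$ of
$\Gamma(\sigma)$, each of which reaches level $h$.
\item[(ii)] For $i<h$, the set $D_{i+1}$ contains $D_i$ and all tails of $J_i$,
and $U_i$ contains $U_{i+1}$ and all heads of $J_{i+1}$.
\item[(iii)] The sets $X(G_j)$ form a triad.
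The sets $Y(G_j)$ form a triad that is not linked upward.
\item[(iv)] Let $\{i,j,k\}=\{1,2,3\}$. If an arc between $Y(G_i)$ and $Y(G_j)$ is
held from above, then $s_i\rhd s_k$ and $s_j\rhd s_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $h=1$, and suppose the current tower satisfies (i) and (ii).
By Lemma~\ref{lem:climb}, every triple in $G_1\times G_2\times G_3$ of level $1$ or $h$
is reached from $(s_1,s_2,s_3)$ by a joint walk.
The parity of its length depends only on the final level.
So \eqref{eq:step} shows that the sets $X(G_j)$ form a triad, as do the sets $Y(G_j)$.

If the latter triad is linked upward, append a junction $J_{h+1}$ through which
it is linked. By Lemma~\ref{lem:mono}, we obtain a tower satisfying (ii).
The linked triple gives three different strands $t_j$ of $J_{h+1}$, with $t_j$
adjacent to $G_j$. The sets $G_j\cup\{t_j\}$ are disjoint and connected, and they
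meet levels $1$ and $h+1$.
Suppose two of them lie in one component of the new graph.
A shortest path between two of the three sets avoids the remaining one;
say it joins the first two. Together with them it forms a connected subgraph
disjoint from the third set.
Lemma~\ref{lem:climb} gives a joint walk from $(s_1,s_3)$ to $(s_2,s_3)$
whose two nodes always differ. Its length is even, so $s_1\to s_3$ if and only if
$s_2\to s_3$. This is impossible in a cyclic triangle. Thus (i) is preserved.

After at most $n$ extensions, (iii) holds.
Under the hypothesis of (iv), Lemma~\ref{lem:triad}(ii) gives
$G_i\rhd_\sigma G_k$ and $G_j\rhd_\sigma G_k$ by (R1).
By Lemma~\ref{lem:triad}(i), each extension made above satisfies the conditions
on $J$ in (R2). So these relations pass down to the tower $(J_1)$.
\qed
\end{proof}

\subsubsection{The swap.}
Keep the notation of Lemma~\ref{lem:tower}.
Let $\Pi$ be the set of pairs reached from $(s_1,s_2)$ by joint walks in
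$\Gamma(\sigma)$. Let $R$ consist of all arcs between a tail of $s$ and a tail of $t$,
and all arcs between a head of $s$ and a head of $t$, for $(s,t)\in\Pi$.
To \emph{swap $s_1$ and $s_2$} is to reverse all arcs of $R$.

\begin{lemma}\label{lem:swap}
Suppose that no arc between $Y(G_1)$ and $Y(G_2)$ is held from above, and
no arc between $X(G_1)$ and $X(G_2)$ is held from below.
Then swapping $s_1$ and $s_2$ gives a feasible tournament.
Directions between strands change only in the junctions $J_1,\dots,J_h$.
Each pair of strands of $J_1$ whose direction changes formed a cyclic triangle
with $s_3$ before the swap.
\end{lemma}
\begin{proof}
All arrows in this proof refer to the tournament before the swap.
For a pair in $\Pi$ of level $i$, put the arcs between its tails in
\emph{layer} $i-1$ and the arcs between its heads in layer $i$.

\smallskip
\textbf{Claim 1.} \emph{Every arc of $R$ lies in a linked cyclic triangle.
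If it is in layer $k<h$, it joins two sets of a triad linked upward through $J_{k+1}$.
If it is in layer $k>0$, it joins two sets of a triad linked downward through $J_k$.}

Call a triple \emph{reachable} if a joint walk leads to it from $(s_1,s_2,s_3)$.
By \eqref{eq:step}, reachable triples are cyclic, with a direction that depends only
on their level. Every $(s,t)\in\Pi$ extends to a reachable triple $(s,t,u)$.
This is clear for $h=1$. For $h>1$, take a joint walk from $(s_1,s_2)$ through $(s,t)$
to level $h$, regard it as a single walk in the graph of pairs, and apply
Lemma~\ref{lem:climb} to it and to a walk from $s_3$ to level $h$.

Let $i$ be the level of $(s,t,u)$. The tails of these strands form a triad linked
upward through $J_i$, and their heads form a triad linked downward through $J_i$.
Every triple with one element from each set of such a triad is linked.
It remains to treat the heads in the upward direction when $i<h$, and the tails in
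the downward direction when $i>1$. These are dual, so consider the first.

Follow a joint walk from $(s,t,u)$ to level $h$. Let $(s^*,t^*,u^*)$ be its triple
just before it first enters level $i+1$, and let $j$ be the lowest level visited
up to then. Up to that moment, the coordinates trace three connected subgraphs
within levels $j,\dots,i$, each meeting both extreme levels.
By Lemma~\ref{lem:climb}, all triples in $\{s,s^*\}\times\{t,t^*\}\times\{u,u^*\}$
are reachable. Hence the heads of $s$ and $s^*$, those of $t$ and $t^*$, and those
of $u$ and $u^*$ form a triad.
The step into level $i+1$ shows that it is linked upward through $J_{i+1}$.

\smallskip
\textbf{Claim 2.} \emph{Every holding arc of an arc of $R$ belongs to $R$.}

Let $y\to z$ be in layer $k$ and held from above by $(y',z')$.
By hypothesis $k<h$. By Claim~1 and Lemma~\ref{lem:triad}(i), the edges $yy'$ and $zz'$
lie in different strands of $J_{k+1}$. These strands either form the pair in $\Pi$
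that gave $y\to z$, or are one joint step above it.
So they form a pair in $\Pi$, and $z'\to y'$ is in $R$.
Arcs held from below are dual.

\smallskip
\textbf{Claim 3.} \emph{No two arcs of $R$ form a path $p\to z\to q$.}

By \eqref{eq:step}, the arcs of one layer all lead from the $G_1$ side to the $G_2$ side,
or all lead the other way. No element is on both sides in one layer, since a node of $G_1$
would then be equal or adjacent to a node of $G_2$.
It remains to show that no $z$ occurs in two layers $k<k'$.

By Claim~1 for layer $k$, we would have $z\to w$ for some tail $w$ of $J_{k+1}$.
If $z$ occurs in layer $k'$ as a tail of $J_{k'+1}$, then $w\in D_{k'+1}$ by
Lemma~\ref{lem:tower}(ii), and Lemma~\ref{lem:junc}(ii) gives $w\to z$, a contradiction.
So $z$ occurs there as a head of $J_{k'}$.
Dually, it occurs in layer $k$ as a tail of $J_{k+1}$.
But Lemma~\ref{lem:junc}(iii) gives $\up z\subseteq U_{k'}\subseteq U_{k+1}$,
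which is impossible for a tail of $J_{k+1}$.

\smallskip
We now check that the swap creates no forbidden configuration.

\textbf{Case 1:} Configuration $(A)$.
Arcs of $R$ lie in cyclic triangles, so they join incomparable elements.

\textbf{Case 2:} Configuration $(B)$.
If just one of its two arcs was reversed, we contradict Claim~1 and
Lemma~\ref{lem:junc}(iv). If both were reversed, we contradict Claim~3.

\textbf{Case 3:} Configuration $(C)$, with $a\prec a'$, $b\prec b'$, and $a\not\prec b'$.
By Claim~2, both of its arcs were reversed. So $b\to a$ is in some layer $k$,
and $b'\to a'$ is in some layer $k'$. Feasibility before the swap gives $b\prec a'$.

\textbf{Case 3-1:} $k'\ge k+2$.
By Claim~1, there are a tail $c$ of $J_{k+1}$ with $a\to c\to b$ and a head $c'$ of
$J_{k'}$ with $a'\to c'\to b'$. Since $c\in D_{k'}$, we have $c\prec c'$.
Use the absence of $(C)$ three times.
From $a\to c$ and $a'\to c'$ we get $a\prec c'$.
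From $c\to b$ and $c'\to b'$ we get $c\prec b'$.
From $a\to c$ and $c'\to b'$ we then get $a\prec b'$, a contradiction.

\textbf{Case 3-2:} $k'\le k+1$.
We have $b\in\dn a'\cap\dn b'$. If $k'>0$, then $b\in D_{k'}$ by Claim~1 and the dual
of Lemma~\ref{lem:triad}(i). If $k'=0$, then $b\in D_1$ by Lemma~\ref{lem:junc}(iii).
For $k<h$ it follows that $b\in D_{k+1}$, contrary to Claim~1 and
Lemma~\ref{lem:triad}(i). For $k=h$, the element $b$ is a head of $J_h$ and lies in $D_h$,
which gives $b\prec b$.

\smallskip
Thus the new tournament is feasible.
Finally, suppose two strands of some junction change direction.
An arc between their tails is in $R$, and it is held from above by two heads of these
strands. By the proof of Claim~2 and \eqref{eq:J}, the junction is some $J_i$, and
the two strands form a pair in $\Pi$.
If $i=1$, they formed a cyclic triangle with $s_3$ by Lemma~\ref{lem:tower}(iii).
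\qed
\end{proof}

We measure progress in the same way in Steps~2 and~3.
Let $W$ be a transitive set in a tournament, and let $x\notin W$.
If $W\cup\{x\}$ is not transitive, let $w$ be the first member of $W$ with $x\to w$,
and let $w'$ be the last with $w'\to x$. Then $x\to w\to w'\to x$.
We call $(w,w')$ the \emph{extreme pair} of $x$, and the distance from $w$ to $w'$
in $W$ the \emph{gap} of $x$. The gap is $0$ if $W\cup\{x\}$ is transitive.

\begin{lemma}\label{lem:step2}
A feasible tournament can be transformed into an untwisted feasible tournament
in polynomial time.
\end{lemma}
\begin{proof}
Process the junctions in nondecreasing order of $|D|$.
Let $J_1$ be the current one, and assume that no earlier junction is twisted.
By Lemma~\ref{lem:acyclic}, we can list the strands of $J_1$ so that $s$ comes
before $t$ whenever $s\rhd t$.
Let $W$ be a transitive initial part of the list, and let $x$ be the next strand.

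Suppose $x$ has positive gap, with extreme pair $(w,w')$.
Build the tower of Lemma~\ref{lem:tower} for $x,w,w'$.
Neither $x\rhd w$ nor $x\rhd w'$ holds. By Lemma~\ref{lem:tower}(iv), both
$\{x,w\}$ and $\{x,w'\}$ satisfy the first hypothesis of Lemma~\ref{lem:swap}.
The triad of the sets $X(G_j)$ is not linked downward, since
Lemma~\ref{lem:mono} would then give an earlier twisted junction.
By the dual of Lemma~\ref{lem:triad}(ii), at least one of the two pairs satisfies
the second hypothesis as well. Swap that pair.

Earlier junctions are unchanged. In $J_1$, every reversed pair formed a cyclic
triangle with the third strand, which is in $W$. Hence no pair inside $W$ is reversed.
If we swapped $x$ and $w$, then the reversed arcs between $x$ and $W$ have the form
$x\to z$ with $z\to w'$, and they include $x\to w$.
If we swapped $x$ and $w'$, they have the form $z\to x$ with $w\to z$,
and they include $w'\to x$. In both cases the gap decreases.

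After at most $n$ swaps, $W\cup\{x\}$ is transitive.
There are at most $n$ strands in each of at most $m^2$ junctions,
and each swap takes polynomial time.
\qed
\end{proof}

\subsection{Adding Elements}\label{sec:add}
Let $T$ be feasible and untwisted. The remaining cyclic triangles can be removed by
reversing single arcs.

\begin{lemma}\label{lem:flip}
Let $a\to b$. Suppose that
\begin{enumerate}
\item[(i)] some $c$ with $b\to c\to a$ is such that $\up c$ is not a proper subset
of both $\up a$ and $\up b$;
\item[(ii)] some $d$ with $b\to d\to a$ is such that $\dn d$ is not a proper subset
of both $\dn a$ and $\dn b$;
\item[(iii)] no $z$ satisfies $a\prec z\to b$ or $a\to z\prec b$.
\end{enumerate}
Then reversing $a\to b$ keeps the tournament feasible and untwisted.
\end{lemma}
\begin{proof}
The arc is in a cyclic triangle, so its reversal creates no $(A)$.
By (iii), it creates no $(B)$.
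Since $T$ is untwisted, (i) and Lemma~\ref{lem:tri} show that the arc is not held from
above. Dually, it is not held from below. So no $(C)$ is created.
A new cyclic triangle contains both $a$ and $b$. If it were linked, then $a$ and $b$
would be the tails, or the heads, of an induced matching of size two in $H$.
The arc $a\to b$ would then have been held, by \eqref{eq:C} or its dual.
\qed
\end{proof}

\begin{lemma}\label{lem:step3}
An untwisted feasible tournament can be transformed into a transitive feasible
tournament in polynomial time.
\end{lemma}
\begin{proof}
List $V$ in nonincreasing order of $|\up v|$. This is a linear extension of $P$.
Let $W$ be a transitive initial part of the list, and let $x$ be the next element.
Note that $W$ contains all predecessors of the elements of $W\cup\{x\}$.
Suppose $x$ has positive gap, with extreme pair $(w,w')$. Put
\[
A=\{a\succeq x\mid a\to w\},\qquad B=\{b\succeq w'\mid b\to x\}.
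\]
Feasibility gives $A\to w\to B\to A$.
Moreover, $A\cap W=\emptyset$, and $B\cap W=\{w'\}$ by the choice of $w'$.

\textbf{Case 1:} Some $b\in B$ satisfies $\dn w\subsetneq\dn b$.
Reverse the arcs $a\to w$, $a\in A$, one at a time, always taking a $\prec$-maximal
remaining $a$. We check the conditions of Lemma~\ref{lem:flip}.
Condition (i) holds with $c=w'$, because $|\up w'|\ge|\up x|\ge|\up a|$.
Condition (ii) holds with $d=b$.
An element $z$ with $a\prec z\to w$ would be a remaining member of $A$ above $a$.
An element $z$ with $a\to z\prec w$ would lie in $W$ before $w$ and satisfy $x\to z$,
contrary to the choice of $w$. So (iii) holds.

\textbf{Case 2:} No $b\in B$ satisfies $\dn w\subsetneq\dn b$.
Reverse the arcs $b\to x$, $b\in B$, one at a time, always taking a $\prec$-maximal
remaining $b$.
Condition (i) holds with $c=w$, because $|\up w|\ge|\up x|$, and (ii) holds with $d=w$.
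An element $z$ with $b\prec z\to x$ would be a remaining member of $B$ above $b$.
An element $z$ with $b\to z\prec x$ would lie in $W$ and satisfy $w'\to z\to x$,
contrary to the choice of $w'$. So (iii) holds.

Inside $W\cup\{x\}$, we have reversed only $x\to w$ in Case~1, and only $w'\to x$
in Case~2. Hence the gap decreases.
Repeating this makes $W\cup\{x\}$ transitive, and all elements are added after
$O(n^3)$ reversals.
\qed
\end{proof}

Lemmas~\ref{lem:order}, \ref{lem:step2}, and~\ref{lem:step3} prove
Theorem~\ref{thm:char} and construct a representation in polynomial time.
Together with Lemma~\ref{lem:step1} and Theorems~\ref{thm:models} and~\ref{thm:inv},
this proves Theorem~\ref{thm:main}.

\section{Concluding Remarks}
One 2SAT instance of size $O(n^2+nm)$ decides whether a partial order is a split
interval order. Proper and unit bitolerance graphs can therefore be recognized in
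cubic time. The result also characterizes the orders by obstructions:
an order is not a split interval order exactly when the implication graph of $\phi$
has a closed walk through some literal and its negation~\cite{APT79}.

We have not optimized Steps~2 and~3, and we do not know whether a representation can be
found in cubic time. Our argument also does not decide the complexity of recognizing
the subclasses of unit tolerance graphs, proper tolerance graphs~\cite{MSZ11},
and split semiorders~\cite{FT99}.

\appendix
\section{Proof of Lemma~\ref{lem:climb}}
\begin{proof}
We recall the standard parity argument.
Consider two walks, with positions $0,\dots,p$ and $0,\dots,q$.
Form a graph on the pairs of positions that have equal level, and join two pairs if
each coordinate differs by exactly one. The degree of a pair is $u_1u_2+d_1d_2$,
where $u_k$ and $d_k$ count the neighboring positions on walk $k$ that are one level
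higher and one level lower, respectively.

If both positions are interior, then $u_k+d_k=2$ for $k=1,2$, so the degree is even.
If exactly one is an end of its walk, the other is an interior position on level $i$
or $j$, and the degree is two.
The only remaining pairs are $(0,0)$ and $(p,q)$, and each has degree one.
They therefore lie in the same component, and a path between them is the required
joint walk.

For three walks, first combine two of them. The result again runs from level $i$ to
level $j$ within these levels, so it can be combined with the third.
\qed
\end{proof}

\end{document}
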